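\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\im}{Im}

\begin{document}

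\title{Splitting of degenerate Fabry--P\'erot resonances in one-dimensional finite systems: tunnelling, optimal remainders, and eigenmodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the Fabry--P\'erot resonances of a one-dimensional chain of $N$ high-contrast resonators split when the frequency-dependent capacitance matrix does not separate them. For every geometry, each cluster of resonances is the spectrum of a tridiagonal matrix that is analytic in the square root of the contrast $\delta$ and whose off-diagonal entries have explicit leading terms. This gives second-order expansions of all branches with optimal remainders, and the eigenmodes at multiple eigenvalues. It completes a theorem of Ammari, Li, Liu and Shao and corrects its degenerate case. We prove that every degeneracy is lifted at an order bounded in terms of $N$. Two resonances are at least $c|\delta|^{N-1}$ apart unless their eigenmodes coalesce. The exponent is sharp, and the exception is necessary.
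\end{abstract}

\section{Introduction}

Waves in a system of high-contrast resonators are well described by finite matrices. At subwavelength frequencies the relevant matrix is the capacitance matrix, whose eigenpairs give the resonances and the eigenmodes to leading order in the contrast $\delta$ \cite{ADH,FCA}. At higher frequencies the resonances are of Fabry--P\'erot type, and they bifurcate from standing waves of the individual components \cite{LS}.

In \cite{HLLS}, the resonances of a one-dimensional chain are identified with the zeros of a trigonometric polynomial. As $\delta\to0$, exactly $n$ of them approach a wave number $k_0$ at which $n$ of the resonators and spacings support a standing wave.

In \cite[Theorem 2.3]{I}, Ammari, Li, Liu and Shao obtain the shifts of order $\delta^{1/2}$ of $2m$ of these resonances from the $m$ nonzero eigenvalues of a frequency-dependent capacitance matrix $\mathcal C(k_0)$. They also state that these branches are analytic in $\delta^{1/2}$ and give their terms of order $\delta$. The other $n-2m$ resonances are located only up to $\OO(\delta)$. The eigenmodes at a multiple eigenvalue are left open, as is the possibility that two branches agree to all orders \cite[Section 6.2]{I}.

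In the appendix of \cite{III}, a one-dimensional matrix for shifts of order $\delta$ is computed from the exterior Dirichlet-to-Neumann map, which is defined when no spacing resonates. Effective matrices of this order for periodic chains with two resonators per cell appear in \cite{II}, where the expansions are stated for simple effective eigenvalues. In \cite{NH}, it is shown that radiation alone can create exceptional points.

In this paper, we treat all $n$ resonances of a finite chain, with no assumption on the geometry. Each cluster is the spectrum of an analytic tridiagonal matrix. Two groups of resonant layers separated by $g$ non-resonant layers are coupled at the exact order $\delta^{(g+1)/2}$, with an explicit coefficient (Theorem~\ref{thm:exact}). We deduce the term of order $\delta$ for every branch, with the optimal remainder (Theorem~\ref{thm:exp}), and all eigenmodes (Theorem~\ref{thm:modes}). At a multiple eigenvalue, both the second-order formula and the analyticity stated in \cite{I} can fail (Remark~\ref{rem:compare}). Finally, we show that every degeneracy is lifted, and we find the sharp order of separation for branches whose eigenmodes do not coalesce (Theorem~\ref{thm:lift}).

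The description of a cluster by isolated wells and tunnelling coefficients is modelled on the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. For Schr\"odinger operators, lower bounds on one-dimensional eigenvalue splittings are due to Kirsch and Simon \cite{KS}, and generic simplicity of resonances to Klopp and Zworski \cite{KZ}. Our examples use the classical realization of a stable polynomial by a tridiagonal matrix with one dissipative entry \cite{Wall,AT}.

Section~\ref{sec:main} contains the model and the statements. Section~\ref{sec:blocks} relates our notation to $\mathcal C(k_0)$, and Section~\ref{sec:prop} carries out the reduction by propagation matrices. The resonances are studied in Section~\ref{sec:res} and the eigenmodes in Section~\ref{sec:modes}. An algebraic lemma is proved in Appendix~\ref{app}.

\section{Model setting and main results}\label{sec:main}

\subsection{Model setting}

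The model is that of \cite{I}. Let $x_1<\dots<x_{2N}$, and let $D=\bigcup_{i=1}^N(x_{2i-1},x_{2i})$ be the set of resonators. The wave speed is $v$ outside $D$ and $v/r$ inside, where $r>0$. The density contrast is $\delta\in\C\setminus\{0\}$. With $k=\omega/v$, the problem is
\begin{equation}\label{eq:model}
\begin{cases}
u''+k^2u=0 \text{ in }\R\setminus\overline D,\qquad u''+r^2k^2u=0\text{ in }D,\\
u\text{ is continuous},\qquad u'_{\rm in}(x_j)=\delta\,u'_{\rm ex}(x_j)\quad(1\le j\le 2N),\\
u'=-\ii ku\text{ for }x<x_1,\qquad u'=\ii ku\text{ for }x>x_{2N}.
\end{cases}
\end{equation}
The subscripts denote limits from inside and outside $D$. We call $k\ne0$ a \emph{resonance} if \eqref{eq:model} has a nonzero solution, called an \emph{eigenmode}. The resonant frequency is then $\omega=vk$. The multiplicity of $k$ is its order as a zero of the characteristic function \eqref{eq:f}. We write
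\[
\sigma=\delta/r=\eps^2 .
\]

\emph{Layer} $j$ is the interval $(x_j,x_{j+1})$, and layers $0$ and $2N$ are the two half-lines. For $1\le j\le 2N-1$, let $t_j=r(x_{j+1}-x_j)$ if $j$ is odd and $t_j=x_{j+1}-x_j$ if $j$ is even, and put $\bm t=(t_j)$. We fix $k_0\in\R$ such that
\[
I=\{1\le j\le 2N-1:\ t_jk_0\in\pi\Z\}
\]
is nonempty. We set $n=\#I$, and $t_jk_0=m_j\pi$ for $j\in I$. The maximal integer intervals contained in $I$ are called \emph{blocks}. As in \cite{I}, $\cot(t_jk_0):=-\ii$ for $j=0,2N$. All estimates are for small $|\delta|$, with constants that may depend on $\bm t$, $r$ and $k_0$.

\subsection{The interaction matrix and its structure}

For a block $\cI=\iv{a,b}$, let $p_\cI(w)$ be the determinant of the tridiagonal matrix with diagonal entries $t_aw,\dots,t_bw$ and off-diagonal entries $-1$. Its zeros are real and simple. Let $\Sigma$ be the set of zeros of all the $p_\cI$. The nonzero elements of $\Sigma$ are the numbers $\pm\sqrt\lambda$, where $\lambda$ is a nonzero eigenvalue of $\mathcal C(k_0)$. Moreover, $p_\cI(0)=0$ exactly when $\#\cI$ is odd. These facts are proved in Lemma~\ref{lem:block}.

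Fix $\mu\in\Sigma$. A block is \emph{active} if $p_\cI(\mu)=0$. We number the active blocks from left to right as $\iv{a_i,b_i}$, $1\le i\le\m$. Thus $\m$ is the multiplicity of the eigenvalue $\mu^2$ of $\mathcal C(k_0)$ if $\mu\neq0$, and $\m=n-2m$ if $\mu=0$. On an active block $\iv{a,b}$, let $(\phi_j)$ be the real solution of
\begin{equation}\label{eq:phi}
\mu t_j\phi_j=\phi_{j-1}+\phi_{j+1}\ \ (a\le j\le b),\qquad \phi_{a-1}=\phi_{b+1}=0,\qquad \sum_{j=a}^bt_j\phi_j^2=1,\qquad\phi_a>0 .
\end{equation}
The remaining layers form the intervals $\cB_i=\iv{b_i+1,a_{i+1}-1}$, $0\le i\le\m$, where $b_0=-1$ and $a_{\m+1}=2N+1$. Let
\[
g_i=\#(\cB_i\setminus I)\ge1
\]
be the number of non-resonant layers in $\cB_i$. For $1\le i\le\m$ and $1\le i<\m$, respectively, define
\begin{align}
d_i&=\phi_{a_i}^2\cot(t_{a_i-1}k_0)+\phi_{b_i}^2\cot(t_{b_i+1}k_0),\label{eq:d}\\
\tau_i&=\phi_{b_i}\phi_{a_{i+1}}\prod_{j\in\cB_i\setminus I}\frac1{\sin(t_jk_0)}\ \prod_{\text{blocks }\cI\subset\cB_i}\frac1{p_\cI(\mu)}\ \in\R\setminus\{0\}.\label{eq:tau}
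\end{align}
The \emph{interaction matrix} $K_\mu$ is the symmetric tridiagonal $\m\times\m$ matrix with
\[
(K_\mu)_{ii}=d_i,\qquad (K_\mu)_{i,i+1}=\begin{cases}\tau_i,&g_i=1,\\0,&g_i\ge2.\end{cases}
\]

For higher orders we use the \emph{$i$th truncated chain}, which consists of the layers in $\cB_{i-1}\cup\iv{a_i,b_i}\cup\cB_i$. On a half-line we keep the radiation condition. At a cut we impose $u=0$ if the adjacent retained layer is a spacing, and $u'=0$ if it is a resonator. We shall see that this chain has exactly one resonance $\hat k_i(\eps)=k_0+\eps w$ with $w$ near $\mu$. It is analytic in $\eps$, and
\begin{equation}\label{eq:khat}
\hat k_i(\eps)=k_0+\mu\eps+d_i\eps^2+\OO(\eps^3).
\end{equation}

\subsection{Main results}

\begin{theorem}[Exact reduction]\label{thm:exact}
For each $\mu\in\Sigma$ there is a symmetric tridiagonal $\m\times\m$ matrix $\cJ_\mu(\eps)$, analytic near $\eps=0$, with the following properties. The $n$ resonances near $k_0$ are exactly the eigenvalues of the matrices $\cJ_\mu(\eps)$, $\mu\in\Sigma$, counted with multiplicity. The entries satisfy
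\begin{equation}\label{eq:entries}
(\cJ_\mu)_{i,i+1}=\eps^{g_i+1}\big(\tau_i+\OO(\eps)\big),\qquad
(\cJ_\mu)_{ii}=\hat k_i(\eps)+\OO(\eps^{2g_{i-1}+1})+\OO(\eps^{2g_i+1}).
\end{equation}
In the second formula, the first error is absent for $i=1$ and the second for $i=\m$. In particular,
\begin{equation}\label{eq:JK}
\cJ_\mu(\eps)=k_0+\mu\eps+K_\mu\eps^2+\OO(\eps^3).
\end{equation}
\end{theorem}

The proof is constructive. We call the spectrum of $\cJ_\mu$ the \emph{$\mu$-cluster}. For $\eps$ in a disc slit along the negative axis, it consists of $\m$ convergent Puiseux series \cite[Chapter II]{Kato}, which we call \emph{branches}.

\begin{theorem}[Expansions with optimal remainders]\label{thm:exp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\kappa$ be an eigenvalue of $K_\mu$ of algebraic multiplicity $\bar q$, and let $q$ be the size of its largest Jordan block. Exactly $\bar q$ branches satisfy
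\begin{equation}\label{eq:exp}
k=k_0+\mu\sqrt{\frac\delta r}+\kappa\,\frac\delta r+\OO\big(|\delta|^{1+\frac1{2q}}\big).
\end{equation}
If $\kappa$ is real, then $q=1$. If $\mu=0$, the remainder is also $\OO(|\delta|^{1+1/\bar q})$. If $\bar q=1$, the branch is analytic in $\delta^{1/2}$, and it is analytic in $\delta$ when $\mu=0$.
\item[(ii)] Both exponents are attained. Let $\m=q_1+\dots+q_s$ be any partition. If $2N-1\ge3\m$, there are $\bm t$ and $k_0$ such that $K_1$ has one Jordan block of size $q_l$ at $-\ii l$ for each $1\le l\le s$, and the $1$-cluster consists of the determinations of
\[
k_0+\eps-\ii l\eps^2+(C_l+o(1))\,\eps^{2+1/q_l},\qquad C_l\ne0,\quad 1\le l\le s .
\]
If $2N-1\ge2\m$, the same holds for $\mu=0$, with the expansions $k_0-\ii l\sigma+(C_l+o(1))\sigma^{1+1/q_l}$.
\item[(iii)] For $N\ge2$, the remainder in \eqref{eq:exp} is always $\OO(|\delta|^{1+1/(2\lfloor2N/3\rfloor)})$. This exponent is attained whenever $3\nmid N$.
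\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The case $\mu=0$ gives the leading shifts of the $n-2m$ resonances that are only bounded in \cite{I}. For $\mu\ne0$, the coefficients of $\delta/r$ stated in \cite[Theorem 2.3]{I} are the diagonal entries $d_i$ (see Section~\ref{sec:blocks}). Since $\operatorname{tr}K_\mu^2=\sum d_i^2+2\sum_{g_i=1}\tau_i^2$, these are the correct coefficients if and only if no two active blocks are separated by a single layer. For example, let $\bm t=(1,1,\frac12,1,1)$, $k_0=\pi$ and $r=1$. Then
\[
K_1=\frac12\begin{pmatrix}-\ii&1\\1&-\ii\end{pmatrix},\qquad k=\pi+\delta^{1/2}+\frac{\pm1-\ii}2\,\delta+\OO(\delta^{3/2}),
\]
whereas $d_1=d_2=-\ii/2$. Theorem~\ref{thm:exp}(ii) shows that analyticity in $\delta^{1/2}$ can also fail. The limiting argument in Step 3 of the proof of \cite[Theorem 5.5]{I} needs the perturbed branches to be analytic on a common disc, which need not be the case. The results of \cite{I} for simple eigenvalues are unaffected.
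\end{remark}

To describe an eigenmode $u$, we use the function $\tilde u$ on $(x_1,x_{2N})$ that equals $u$ on the spacings and $u/\eps$ in the resonators. This is the scaling of the acoustic energy. Put
\[
\varsigma_j=(-1)^{\lfloor j/2\rfloor+\sum_{l\in I,\,l<j}m_l}.
\]
Let $\Phi_i$ vanish outside the $i$th active block, and on layer $j\in\iv{a_i,b_i}$ let
\[
\Phi_i(x)=\begin{cases}\varsigma_j\phi_j\sin\big(k_0(x-x_j)\big),&j\text{ even},\\ \varsigma_j\phi_j\cos\big(rk_0(x-x_j)\big),&j\text{ odd}.\end{cases}
\]

\begin{theorem}[Eigenmodes]\label{thm:modes}
Let $\cJ_\mu(\eps)\bm c=k\bm c$ with $|\bm c|=1$. The eigenmode at $k$ can be normalized so that
\[
\tilde u=\sum_{i=1}^{\m}c_i\Phi_i+\OO(|\delta|^{1/2})\qquad\text{uniformly on }(x_1,x_{2N}).
\]
Along each branch \eqref{eq:exp}, the line $\C\bm c$ converges to a line $\C\bm c^0$ with $K_\mu\bm c^0=\kappa\bm c^0$.
\end{theorem}

Two branches of a cluster \emph{coalesce} if they have the same limit line. We write $\angle$ for the Hermitian angle between complex lines, in $\C^\m$ or in $L^2(x_1,x_{2N})$, and set
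\begin{equation}\label{eq:rho}
\rho=1+\frac12\sum_{i=1}^{\m-1}(g_i-1).
\end{equation}
Counting layers gives $\m+\sum_{i=1}^{\m-1}g_i\le2N-1$, so $\rho\le N+1-\m$. In particular, $\rho\le N-1$ for every cluster with at least two branches.

\begin{theorem}[Lifting of degeneracies]\label{thm:lift}
\leavevmode
\begin{enumerate}
\item[(i)] For small $\delta\neq0$, the $n$ resonances near $k_0$ are simple. Any two satisfy $|k-k'|\ge c|\delta|^{(4N)^{2N}}$.
\item[(ii)] Two resonances of the same cluster, with eigenmodes $u$ and $u_1$, satisfy
\begin{equation}\label{eq:sep}
|k-k'|\ge c\,|\delta|^{\rho}\sin\angle(\tilde u,\tilde u_1).
\end{equation}
A branch that coalesces with no other is analytic in $\delta^{1/2}$, and its distance to all other branches is at least $c|\delta|^\rho$.
\item[(iii)] A branch coalesces with no other if $(\bm c^0)^\top\bm c^0\ne0$. This holds if $\kappa$ is a simple eigenvalue of $K_\mu$. It holds for the whole cluster if $\min\{g_0,g_\m\}>\rho$.
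\item[(iv)] Let $N\ge2$, $k_0=\pi$ and $\bm t=(1,\frac12,\dots,\frac12,1)$. Then $n=2$, the two branches do not coalesce, and $|k-k'|\sim2|\sigma|^{N-1}$. If $N\ge3$ and $t_{N-1}$ is replaced by $\frac52$, they coalesce and $|k-k'|=\OO(|\delta|^{N-1/2})$.
\end{enumerate}
\end{theorem}

Thus $N-1$ is the optimal exponent for branches that do not coalesce, and the angle in \eqref{eq:sep} cannot be omitted. For coalescing branches we do not determine the optimal exponent. For $N\ge3$ it lies between $N-\frac12$ and $(4N)^{2N}$.

\section{Blocks of the capacitance matrix}\label{sec:blocks}

This section collects the properties of a single block. Let $\mathbf e_1=(1,0)^\top$ and
\[
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad L(\gamma)=\begin{pmatrix}1&0\\-\gamma&1\end{pmatrix}.
\]
For a block $\cI=\iv{a,b}$, put $A^0(w)=L(-t_bw)\,\Omega\,L(-t_{b-1}w)\cdots\Omega\,L(-t_aw)$.

Let $\mathcal L$ and $\mathcal S$ be the diagonal matrices formed by the $t_j$ with $j\in\cI$ odd and even, respectively. For a vector $\bm\alpha$ indexed by the odd $j\in\cI$ and extended by zero, set $(\nabla\bm\alpha)_j=\alpha_{j+1}-\alpha_{j-1}$ for even $j\in\cI$. By \cite[Theorem 2.2 and Section 3.2]{I}, the nonzero eigenvalues of $\mathcal C(k_0)$ are, with multiplicity, those of the matrices $C_\cI=\mathcal L^{-1}\nabla^\top\mathcal S^{-1}\nabla$. We use this fact only to compare with \cite{I}.

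\begin{lemma}\label{lem:block}
The zeros of $p_\cI$ are real and simple. The nonzero ones are the numbers $\pm\sqrt\lambda$, where $\lambda$ is a nonzero eigenvalue of $C_\cI$, and $p_\cI(0)=0$ if and only if $\#\cI$ is odd. Moreover $A^0_{21}=p_\cI$, and at a zero $\mu$ we have $\phi_b\ne0$ and
\begin{equation}\label{eq:blockvalues}
A^0_{11}(\mu)=\frac{\phi_b}{\phi_a},\qquad A^0_{22}(\mu)=\frac{\phi_a}{\phi_b},\qquad p_\cI'(\mu)=\frac1{\phi_a\phi_b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_{a-1}=0$, $y_a=1$ and $y_{j+1}=t_jwy_j-y_{j-1}$. Then $y_{b+1}=p_\cI$ and $A^0\mathbf e_1=(y_b,y_{b+1})^\top$. Setting $w=0$ gives the claim about $p_\cI(0)$. The zeros of $p_\cI$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $(t_jt_{j+1})^{-1/2}$, so they are real. At a zero $\mu$, we have $y_j=\phi_j/\phi_a$. Summing the identities
\[
(y_{j+1}'y_j-y_j'y_{j+1})-(y_j'y_{j-1}-y_{j-1}'y_j)=t_jy_j^2
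\]
gives $p_\cI'(\mu)\phi_b/\phi_a=\phi_a^{-2}$. Together with $\det A^0=1$, this proves simplicity and \eqref{eq:blockvalues}.

Let $\bm\alpha$ and $\bm\beta$ collect the numbers $(-1)^{\lfloor j/2\rfloor}\phi_j$ with $j$ odd and even, respectively. The recurrence in \eqref{eq:phi} becomes $\nabla\bm\alpha=\mu\mathcal S\bm\beta$ and $\nabla^\top\bm\beta=\mu\mathcal L\bm\alpha$. For $\mu\ne0$, this system has a nonzero solution exactly when $\mu^2$ is an eigenvalue of $C_\cI$.
\end{proof}

For $\mu\ne0$, the last two equations give $\bm\alpha^\top\mathcal L\bm\alpha=\bm\beta^\top\mathcal S\bm\beta=\frac12$. Also $\phi_a=\phi_{a+1}/(\mu t_a)$ and $\phi_b=\phi_{b-1}/(\mu t_b)$. Substitution in \eqref{eq:d} identifies $d_i$ with the coefficient $\bm\alpha^\top B\bm\alpha/(2\bm\alpha^\top\mathcal L\bm\alpha)$ of \cite[Theorem 2.3]{I}.

\section{Propagation matrix approach and exact reduction}\label{sec:prop}

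We choose variables in which resonators and spacings obey the same propagation rule. We then eliminate all layers outside the active blocks.

\subsection{The characteristic function}

For $1\le j\le2N$, let
\[
V_j=\varsigma_j\begin{pmatrix}u'_{\rm ex}(x_j)/k\\ u(x_j)/\eps\end{pmatrix}\ (j\text{ even}),\qquad
V_j=\varsigma_j\begin{pmatrix}u(x_j)/\eps\\ -u'_{\rm ex}(x_j)/k\end{pmatrix}\ (j\text{ odd}).
\]
Put $\vartheta_j=t_j(k-k_0)$ for $j\in I$ and $\vartheta_j=t_jk$ otherwise, and define
\[
T_j=\begin{pmatrix}\cos\vartheta_j&-\eps\sin\vartheta_j\\ \eps^{-1}\sin\vartheta_j&\cos\vartheta_j\end{pmatrix}\ \ (1\le j\le 2N-1),\qquad
T_0=T_{2N}=\begin{pmatrix}-\ii&-2\eps\\ \eps^{-1}&-\ii\end{pmatrix}.
\]
All these matrices have determinant one. On layer $j$, a solution of the first two lines of \eqref{eq:model} is given by
\begin{equation}\label{eq:u}
\tilde u(x)=\begin{cases}\varsigma_j\big[V_{j,1}\sin k(x-x_j)+\eps V_{j,2}\cos k(x-x_j)\big],&j\text{ even},\\
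\varsigma_j\big[V_{j,1}\cos rk(x-x_j)-\eps V_{j,2}\sin rk(x-x_j)\big],&j\text{ odd}.\end{cases}
\end{equation}
Evaluating at $x_{j+1}$, we find that those two lines are equivalent to
\begin{equation}\label{eq:rec}
V_{j+1}=\Omega T_jV_j
\end{equation}
for $1\le j\le2N-1$. We define $V_0$ and $V_{2N+1}$ by requiring \eqref{eq:rec} also for $j=0,2N$. The radiation conditions then read $V_0\in\C\mathbf e_1$ and $V_{2N+1,1}=0$.

Write $T_{\iv{\alpha,\beta}}=T_\beta\Omega T_{\beta-1}\cdots\Omega T_\alpha$. The resonances are the zeros of $(T_{\iv{0,2N}})_{21}$. Conjugating every factor by $\diag(1,\eps)$ gives $\eps^{2N+1}(T_{\iv{0,2N}})_{21}=\pm f(k;\sigma)$, where
\begin{equation}\label{eq:f}
f(k;\sigma)=(1,-\ii)\,\Omega_\sigma R(t_{2N-1}k)\,\Omega_\sigma\cdots R(t_1k)\,\Omega_\sigma\begin{pmatrix}-\ii\\1\end{pmatrix},\qquad \Omega_\sigma=\begin{pmatrix}0&1\\-\sigma&0\end{pmatrix},
\end{equation}
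and $R(\theta)$ is the rotation by $\theta$. Since $f(0;\sigma)=-2\ii(-\sigma)^N$, no zero lies at $k=0$. Since $f(k;0)=\prod_j\sin(t_jk)$, Rouch\'e's theorem gives exactly $n$ resonances near $k_0$, as in \cite{HLLS}.

\subsection{Barriers}

From now on $k=k_0+\eps w$ and $w=\mu+\zeta$. A \emph{germ} is a function analytic near $(\zeta,\eps)=(0,0)$, and a \emph{unit} is a germ that does not vanish there. For germs, $\OO(\eps^s)$ means divisibility by $\eps^s$. Let $E$ be the matrix whose only nonzero entry is $E_{21}=1$, and set $\sin(t_jk_0):=1$ for $j=0,2N$. Then
\begin{equation}\label{eq:Tlead}
T_j=L(-t_jw)+\OO(\eps^2)\quad(j\in I),\qquad \eps T_j=\sin(t_jk_0)E+\OO(\eps)\quad(j\notin I).
\end{equation}
Hence, if $\iv{\alpha,\beta}$ contains $g$ indices outside $I$,
\begin{equation}\label{eq:count}
\eps^gT_{\iv{\alpha,\beta}}\quad\text{and}\quad\eps^gT_{\iv{\alpha,\beta}}^{-1}\quad\text{are analytic.}
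\end{equation}
A \emph{barrier} is an interval $\iv{\alpha,\beta}\subset\iv{0,2N}$ with $\alpha,\beta\notin I$ that contains no active block. Each $\cB_i$ is a barrier.

\begin{lemma}\label{lem:barrier}
Let $\iv{\alpha,\beta}$ be a barrier with $g$ indices outside $I$, and let $B=T_{\iv{\alpha,\beta}}$. Then
\[
h=1/B_{21},\qquad\gamma^-=B_{22}/B_{21},\qquad\gamma^+=B_{11}/B_{21}
\]
are germs. The function $\eps^gB_{21}$ is a unit with value $\prod_j\sin(t_jk_0)\prod_\cI p_\cI(\mu)$ at the origin, where the products run over the non-resonant indices and the blocks of the barrier. Moreover,
\begin{equation}\label{eq:gamma}
\gamma^-=\eps\cot(t_\alpha k_0)+\OO(\eps^2),\qquad\gamma^+=\eps\cot(t_\beta k_0)+\OO(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Two consecutive non-resonant layers are either adjacent or separated by one block. We have $E\Omega E=E$ and $E\Omega A^0\Omega E=p_\cI(w)E$. By \eqref{eq:Tlead}, at $\eps=0$ the matrix $\eps^gB$ therefore equals $\prod_j\sin(t_jk_0)\prod_\cI p_\cI(w)\,E$. This proves everything except \eqref{eq:gamma}, which is immediate if $\alpha=\beta$.

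Let $\alpha<\beta$, and write $\mathsf c_j=(T_j)_{11}$ and $\mathsf s_j=\eps(T_j)_{21}$. The $(2,1)$ entries of $BT_\alpha^{-1}=T_{\iv{\alpha+1,\beta}}\Omega$ and $T_\beta^{-1}B=\Omega T_{\iv{\alpha,\beta-1}}$ give
\[
\gamma^-=\frac{\eps}{\mathsf s_\alpha}\Big(\mathsf c_\alpha+h\,(T_{\iv{\alpha+1,\beta}})_{22}\Big),\qquad
\gamma^+=\frac{\eps}{\mathsf s_\beta}\Big(\mathsf c_\beta+h\,(T_{\iv{\alpha,\beta-1}})_{11}\Big).
\]
The terms containing $h$ inside the parentheses are $\OO(\eps)$ by \eqref{eq:count}.
\end{proof}

For the examples we need to compare two barriers. Suppose that $\alpha\ge1$ and that $\iv{\alpha+1,\beta}$ is also a barrier, with coefficient $\gamma^-_*$. The second row of $B=T_{\iv{\alpha+1,\beta}}\Omega T_\alpha$ gives
\[
\gamma^-=\eps\,\frac{x+y}{1-xy},\qquad x=\cot(t_\alpha k),\quad y=\eps\gamma_*^-=\OO(\eps^2).
\]
Let a tilde mark a second such barrier with $\cot(\tilde t_\alpha k_0)=\cot(t_\alpha k_0)$. Varying $x$ and $y$ one at a time, we obtain
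\begin{equation}\label{eq:compare}
\gamma^--\tilde\gamma^-=\eps\big(1+\OO(\eps)\big)\big(\cot t_\alpha k-\cot\tilde t_\alpha k\big)+\eps^2\big(\csc^2(t_\alpha k_0)+\OO(\eps)\big)\big(\gamma_*^--\tilde\gamma_*^-\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:exact}}

The next lemma removes the dependence on the spectral parameter from a tridiagonal problem, while keeping the leading terms of its entries. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:normal}
Let $H(\zeta,\eps)$ be a symmetric tridiagonal $\m\times\m$ matrix of germs. Assume that $H_{ii}=z_i(\eps)$ with $z_i(0)=0$, and that $\eps^{-g_i}H_{i,i+1}$ is a unit with value $\tau_i$ at the origin, where $g_i\ge1$. Then there are an analytic symmetric tridiagonal matrix $J(\eps)$ and a matrix of germs $U$, with $U(0,0)=\mathrm{Id}$, such that:
\begin{enumerate}
\item[(a)] $J_{i,i+1}=\eps^{g_i}(\tau_i+\OO(\eps))$ and $J_{ii}=z_i+\OO(\eps^{2g_{i-1}})+\OO(\eps^{2g_i})$, where the terms with $g_0$ and $g_\m$ are absent;
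\item[(b)] $\det(\zeta-H)$ is a unit times $\det(\zeta-J)$;
\item[(c)] for small $(\zeta,\eps)$ with $\eps\ne0$, $U$ maps $\ker(\zeta-H)$ onto $\ker(\zeta-J)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact} and of \eqref{eq:khat}]
Let $A_i=T_{\iv{a_i,b_i}}$ and $B_i=T_{\cB_i}$, and let $h_i,\gamma_i^\pm$ be the germs that Lemma~\ref{lem:barrier} associates with $\cB_i$.

\medskip\noindent\textbf{Step 1: Truncated chains.}
Set $M^i=L(\gamma_i^-)A_iL(\gamma_{i-1}^+)$. This matrix is analytic and has determinant one. At $\eps=0$ it equals the matrix $A^0(w)$ of the block, so $M^i_{22}$ is a unit. By \eqref{eq:Tlead} and \eqref{eq:gamma},
\[
M^i_{21}=A^0_{21}(w)-\eps\cot(t_{b_i+1}k_0)A^0_{11}(w)-\eps\cot(t_{a_i-1}k_0)A^0_{22}(w)+\OO(\eps^2).
\]
By \eqref{eq:blockvalues} and the implicit function theorem, $M^i_{21}$ has a unique zero $\hat w_i(\eps)$ near $\mu$. It is analytic, and $\hat w_i=\mu+d_i\eps+\OO(\eps^2)$.

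If the truncated chain is $\iv{\alpha,\beta}$, its end conditions say that $V_\alpha$ and $T_\beta V_\beta$ have zero second entry. Its resonances are therefore the zeros of
\[
(B_i\Omega A_i\Omega B_{i-1})_{21}=M^i_{21}/(h_{i-1}h_i).
\]
Hence $\hat k_i=k_0+\eps\hat w_i$, which proves \eqref{eq:khat}.

\medskip\noindent\textbf{Step 2: Elimination of the barriers.}
Let $(V_j)$ satisfy \eqref{eq:rec} with $V_0\in\C\mathbf e_1$. Denote by $X_i$ the first entry of $V_{a_i}$, $1\le i\le\m+1$. Denote by $Y_i$ the first entry of $A_iV_{a_i}$, $1\le i\le \m$, and put $Y_0=0$. If $\cB_i=\iv{\alpha,\beta}$, the second entries of $V_\alpha$ and $B_iV_\alpha$ are $-Y_i$ and $X_{i+1}$. Therefore
\begin{equation}\label{eq:Valpha}
V_\alpha=h_i\big(X_{i+1}\mathbf e_1+Y_iB_i^{-1}\mathbf e_1\big)=\begin{pmatrix}h_iX_{i+1}+\gamma_i^-Y_i\\-Y_i\end{pmatrix},\qquad
V_{a_{i+1}}=L(\gamma_i^+)\begin{pmatrix}X_{i+1}\\-h_iY_i\end{pmatrix}.
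\end{equation}
For $i\ge1$, the relation $V_\alpha=\Omega A_iV_{a_i}$ now reads
\begin{equation}\label{eq:M}
\begin{pmatrix}Y_i\\h_iX_{i+1}\end{pmatrix}=M^i\begin{pmatrix}X_i\\-h_{i-1}Y_{i-1}\end{pmatrix},\qquad\text{whence}\qquad Y_i=\frac{X_i+M^i_{12}h_iX_{i+1}}{M^i_{22}}.
\end{equation}
Put $\eta_0=0$ and $\eta_i=h_i/M^i_{22}$ for $i\geq1$. Inserting $Y_{i-1}$ in the second row of \eqref{eq:M} gives
\begin{equation}\label{eq:three}
\eta_iX_{i+1}=\cA_{ii}X_i-\eta_{i-1}X_{i-1},\qquad \cA_{ii}:=\frac{M^i_{21}}{M^i_{22}}-\eta_{i-1}h_{i-1}M^{i-1}_{12},
\end{equation}
where the terms containing $\eta_0$ are zero. Let $\cA(\zeta,\eps)$ be the symmetric tridiagonal matrix with this diagonal and with $\cA_{i,i+1}=-\eta_i$.

For $V_0=\mathbf e_1$ we have $X_1=1/h_0$ and $X_{\m+1}=(T_{\iv{0,2N}})_{21}$. By \eqref{eq:three}, $X_{\m+1}=X_1\det\cA/(\eta_1\cdots\eta_\m)$. Since $\sum_{i=0}^\m g_i=2N+1-n$, Lemma~\ref{lem:barrier} yields
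\begin{equation}\label{eq:factor}
f(k_0+\eps w;\eps^2)=\eps^n\cdot(\text{unit})\cdot\det\cA .
\end{equation}

\medskip\noindent\textbf{Step 3: Normalization.}
At the origin, $\cA_{ii}=0$ and $\partial_\zeta\cA_{ii}=\phi_{a_i}^{-2}$, by \eqref{eq:blockvalues}. Thus $\cA_{ii}=\nu_i^{-2}(\zeta-z_i(\eps))$, where $\nu_i$ is a unit with value $\phi_{a_i}$ at the origin. Evaluating $\cA_{ii}$ at $w=\hat w_i$ shows that $\mu+z_1=\hat w_1$, and that $\mu+z_i=\hat w_i+\OO(\eps^{2g_{i-1}})$ for $i\ge2$. Define $H$ by
\begin{equation}\label{eq:H}
\diag(\nu_i)\,\cA\,\diag(\nu_i)=\zeta-H .
\end{equation}
Then $H_{ii}=z_i$ and $H_{i,i+1}=\nu_i\nu_{i+1}h_i/M^i_{22}$. By \eqref{eq:blockvalues} and Lemma~\ref{lem:barrier}, $\eps^{-g_i}H_{i,i+1}$ is a unit whose value at the origin is the number $\tau_i$ in \eqref{eq:tau}.

Apply Lemma~\ref{lem:normal} and set $\cJ_\mu=k_0+\mu\eps+\eps J$. This gives \eqref{eq:entries} and \eqref{eq:JK}. By \eqref{eq:factor}, the eigenvalues of $\cJ_\mu$ are zeros of $f$ with the same multiplicities. Different clusters are disjoint, and their sizes add up to $\sum_\cI\deg p_\cI=n$. They therefore exhaust the resonances near $k_0$.
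\end{proof}

\section{Asymptotic analysis of the resonances}\label{sec:res}

We first derive the expansions and show that their remainders are optimal. We then prove that the resonances are simple, by continuing $f$ to an imaginary wave number.

\subsection{Proof of Theorem \ref{thm:exp}}

\begin{proof}[Proof of (i)]
Write $k=k_0+\mu\eps+\xi\eps^2$. By \eqref{eq:JK}, the values of $\xi$ in the cluster are the eigenvalues of $K_\mu+\OO(\eps)$. Exactly $\bar q$ of them tend to $\kappa$. If such a value differs from $\kappa$, then
\[
1\le C|\eps|\,\|(\xi-K_\mu)^{-1}\|\le C'|\eps|\,|\xi-\kappa|^{-q}.
\]
This proves \eqref{eq:exp}. The imaginary part of $K_\mu$ is a nonpositive diagonal matrix, so $\|(\xi-K_\mu)^{-1}\|\le1/\im\xi$ for $\im\xi>0$. Hence $q=1$ if $\kappa$ is real.

By \eqref{eq:factor}, \eqref{eq:H} and Lemma~\ref{lem:normal}, the function
\[
\hat f(\xi,\eps)=\eps^{-n-\m}f(k_0+\mu\eps+\xi\eps^2;\eps^2)
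\]
is analytic for bounded $\xi$ and small $\eps$, and $\hat f(\xi,0)=C\det(\xi-K_\mu)$ with $C\ne0$. If $\mu=0$, then $\hat f$ is even or odd in $\eps$. It does not vanish identically at $\eps=0$, so it is even, that is, analytic in $\sigma$. Its zeros then satisfy $\det(\xi-K_0)=\OO(\sigma)$, which gives the second remainder estimate. The claims for $\bar q=1$ follow from the implicit function theorem.
\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{Step 1: The matrix.}
Let $P(\xi)=\prod_{l=1}^s(\xi+\ii l)^{q_l}$. We follow the classical construction in \cite{Wall}. Write $P=Q_0+\ii\beta_0Q_1$, where $\beta_0=\sum_l lq_l$. The polynomials $Q_0$ and $Q_1$ are monic of degrees $\m$ and $\m-1$, have rational coefficients, and have the parity of their degrees. All zeros of $P$ lie in the open lower half-plane. By the Hermite--Biehler theorem, the zeros of $Q_0$ and $Q_1$ are therefore real, simple and strictly interlacing.

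It follows that $Q_0/Q_1=\xi-\sum_j r_j/(\xi-\xi_j)$ with all $r_j>0$. The zeros of the sum strictly interlace its poles, so the argument can be repeated. The Euclidean algorithm thus gives
\[
Q_{i-1}=\xi Q_i-\beta_iQ_{i+1}\quad(1\le i<\m),\qquad Q_\m=1,
\]
with monic $Q_i$ and positive rational $\beta_i$. Hence $P$ is the characteristic polynomial of the symmetric tridiagonal matrix $K$ with diagonal $(-\ii\beta_0,0,\dots,0)$ and off-diagonal entries $\sqrt{\beta_i}$. These entries are nonzero, so each eigenvalue has a single Jordan block. For the same reason, the leading principal minor $P_*(\xi)$ of order $\m-1$ of $\xi-K$ has no zero in common with $P$.

\medskip\noindent\textbf{Step 2: The chain.}
For $1\le i\le\m$, choose the resonant layers as follows:
\begin{align*}
\mu=1:&\quad t_{3i-2}=y_i,\quad t_{3i-1}=1/y_i,&& y_1=1/(2\beta_0),\quad y_{i+1}=y_i/(4\beta_i);\\
\mu=0:&\quad t_{2i-1}=y_i,&& y_1=1/\beta_0,\quad y_{i+1}=1/(\beta_iy_i).
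\end{align*}
These lengths are rational. Let $G$ be a common denominator and put $k_0=\pi G$. Give the layer following the last block an optical length $t_*\in\{(\frac12+2j)/G:\ j=0,1,2,\dots\}$. Give all other layers the optical length $1/(2G)$. The bounded non-resonant layers then have cotangent $0$ and sine $1$ at $k_0$.

For $\mu=1$ we have $\phi_{a_i}^2=1/(2y_i)$ and $\phi_{b_i}^2=y_i/2$. For $\mu=0$ we have $\phi_{a_i}^2=1/y_i$. In both cases \eqref{eq:d} and \eqref{eq:tau} give $K_\mu=K$, for every $t_*$.

\medskip\noindent\textbf{Step 3: The choice of $t_*$.}
By \eqref{eq:H}, $\eps^{-1}\diag(\phi_{a_i})\cA(\eps\xi,\eps)\diag(\phi_{a_i})=\xi-K+\OO(\eps)$. Let $\Psi(\xi,\eps)$ be the determinant of this matrix. It equals $\hat f$ up to a nonvanishing analytic factor.

The length $t_*$ enters $\cA$ only through $\gamma_\m^-$, which occurs only in $\cA_{\m\m}$. For two choices $t_*$ and $\tilde t_*$, the identity $\det M^\m=1$ and \eqref{eq:compare} give
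\[
\cA_{\m\m}-\tilde\cA_{\m\m}=\frac{\tilde\gamma_\m^--\gamma_\m^-}{M^\m_{22}\tilde M^\m_{22}}=\eps\,(t_*-\tilde t_*)(k-k_0)\Big(\frac{\phi_{b_\m}^2}{\phi_{a_\m}^2}+\OO(\eps)\Big).
\]
At a zero $\kappa=-\ii l$ of $P$, we obtain
\[
\Psi(\kappa,\eps)-\tilde\Psi(\kappa,\eps)=(t_*-\tilde t_*)(\mu\eps+\kappa\eps^2)\big(\phi_{b_\m}^2P_*(\kappa)+\OO(\eps)\big).
\]
Put $z=\eps$ if $\mu=1$ and $z=\sigma$ if $\mu=0$. For $t_*\ne\tilde t_*$, the right-hand side has exact order $z$. So for each $\kappa$, at most one $t_*$ gives $\Psi(\kappa,\eps)=o(z)$. Choose $t_*$ outside these finitely many values.

Then $\hat f$ is analytic in $(\xi,z)$, and $\partial_z\hat f\ne0$ at $(\kappa,0)$. By the implicit function theorem, its zero set near that point is $z=C(\xi-\kappa)^{q_l}(1+\OO(\xi-\kappa))$ with $C\ne0$. Inverting this relation proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
If $\mu\ne0$, every active block has at least two layers. Hence $3\m-1\le2N-1$, and $q\le\m\le\lfloor2N/3\rfloor$. If $\mu=0$, then $\bar q\le\m\le N\le2\lfloor2N/3\rfloor$. The bound now follows from (i). If $3\nmid N$, part (ii) applies with $q_1=\m=\lfloor2N/3\rfloor$.
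\end{proof}

\subsection{Simplicity of the resonances}

By \eqref{eq:f}, $f$ is a polynomial in $\sigma$ of degree at most $2N$. Its coefficients are linear combinations of the functions $\exp(\ii k\sum_j\pm t_j)$. The vector $(-\ii,1)^\top$ is an eigenvector of $\Omega_1$ and of every $R(\theta)$, with nonzero eigenvalues. Hence $f(k;1)\ne0$, and $f(k;\cdot)$ is never the zero polynomial.

\begin{lemma}\label{lem:imag}
The polynomial $f(\ii;\cdot)$ has $2N$ distinct zeros.
\end{lemma}

\begin{proof}
At $k=\ii$, a continuous outgoing function that solves the equation in each layer is determined by the arbitrary vector $\bm u=(u(x_j))_{j=1}^{2N}$. The jump conditions read $(\Lambda_{\rm o}+\sigma\Lambda_{\rm e})\bm u=0$, where
\[
\Lambda_{\rm o}=\Lambda_1\oplus\Lambda_3\oplus\dots\oplus\Lambda_{2N-1},\qquad\Lambda_{\rm e}=1\oplus\Lambda_2\oplus\dots\oplus\Lambda_{2N-2}\oplus1,
\]
and $\Lambda_j$ is the $2\times2$ matrix with diagonal entries $\coth t_j$ and off-diagonal entries $-\csch t_j$. Both matrices are positive definite. The pencil is therefore singular only for negative $\sigma$, and the dimensions of its kernels add up to $2N$. For $\sigma\ne0$ it is tridiagonal with nonzero off-diagonal entries, so each kernel has dimension at most one. Thus $\ii$ is a resonance for $2N$ distinct values of $\sigma$.
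\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(i)]
Let $\Delta(k)$ be the Sylvester resultant of $f$ and $\partial_\sigma f$, viewed as polynomials in $\sigma$ of degrees $2N$ and $2N-1$. By Lemma~\ref{lem:imag}, $\Delta(\ii)\ne0$. The determinant defining $\Delta$ has size $4N-1$. So $\Delta$ is a linear combination of the functions $\exp(\ii k\sum_jl_jt_j)$, with $l_j$ odd and $|l_j|\le4N-1$. There are at most $(4N)^{2N-1}$ such functions. By the Vandermonde determinant, the order $\nu$ of $\Delta$ at $k_0$ satisfies $\nu<(4N)^{2N-1}$.

Let $k_1(\sigma)$ and $k_2(\sigma)$ be two of the $n$ branches, listed with multiplicity. Since $f(k_0;\cdot)$ is a nonzero polynomial of degree at most $2N$,
\[
c|\sigma|^{2N}\le|f(k_0;\sigma)-f(k_1;\sigma)|\le C|k_1-k_0|.
\]
Hence $|\Delta(k_1)|\ge c|\sigma|^{2N\nu}$. The resultant is a combination of $f$ and $\partial_\sigma f$ with entire coefficients. Differentiating $f(k_1(\sigma);\sigma)=0$, we therefore get
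\[
|\Delta(k_1)|\le C|\partial_\sigma f(k_1;\sigma)|=C\Big|\frac{dk_1}{d\sigma}\Big|\,|\partial_kf(k_1;\sigma)|\le C'|\sigma|^{-1}|k_1-k_2|.
\]
In the last step we used that $k_1$ is a Puiseux series, and that near $(k_0,0)$ the function $f$ is a nonvanishing analytic multiple of $\prod_{j=1}^n(k-k_j)$. Thus $|k_1-k_2|\ge c|\sigma|^{2N\nu+1}$, and $2N\nu+1\le(4N)^{2N}$.
\end{proof}

\section{Characterization of eigenmodes}\label{sec:modes}

We reconstruct an eigenmode from an eigenvector of $\cJ_\mu$ and use this to prove the separation estimates. The case of two active blocks is then worked out explicitly.

\subsection{Arbitrary multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
An eigenmode has $X_{\m+1}=0$, so $\bm X=(X_1,\dots,X_\m)^\top$ spans $\ker\cA$ by \eqref{eq:three}. By \eqref{eq:H} and Lemma~\ref{lem:normal}(c), we can normalize the mode so that
\begin{equation}\label{eq:Xc}
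\bm X=\diag(\nu_i)\,U^{-1}\bm c .
\end{equation}
The $Y_i$ are then given by \eqref{eq:M} and the $V_{a_i}$ by \eqref{eq:Valpha}. The other $V_j$ in the active blocks follow from \eqref{eq:rec}. These expressions are linear in $\bm c$ and analytic in $(\zeta,\eps)$. At the origin they give $V_{a_i}=c_i\phi_{a_i}\mathbf e_1$, and hence $V_{j,1}=c_i\phi_j$ on the $i$th active block.

On a barrier $\cB_i=\iv{\alpha,\beta}$, formula \eqref{eq:Valpha} shows that $V_\alpha$ is analytic with $V_{\alpha,1}=\OO(\eps)$. For $\alpha<j\le\beta$, it gives
\[
V_j=h_i\big(X_{i+1}\Omega T_{\iv{\alpha,j-1}}+Y_iT_{\iv{j,\beta}}^{-1}\big)\mathbf e_1 .
\]
Each of the two intervals has at most $g_i-1$ indices outside $I$. By \eqref{eq:count}, $V_j$ is analytic and $\OO(\eps)$. Substituting in \eqref{eq:u}, we obtain
\begin{equation}\label{eq:E}
\tilde u=\mathcal E(\zeta,\eps)\bm c,\qquad\mathcal E(0,0)\bm c=\sum_ic_i\Phi_i,
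\end{equation}
where $\mathcal E$ is an analytic family of linear maps from $\C^\m$ to $L^\infty(x_1,x_{2N})$. Since $\zeta=\OO(\eps)$ at a resonance, the first claim follows.

The eigenvector with first entry $1$ is obtained from the three-term recurrence for $\cJ_\mu$. Along a branch, its entries are meromorphic in a root of $\eps$. Its direction therefore converges. Letting $\eps\to0$ in $\eps^{-2}(\cJ_\mu-k)\bm c=0$ gives $K_\mu\bm c^0=\kappa\bm c^0$.
\end{proof}

\begin{lemma}\label{lem:sv}
Let $\m\ge2$, and let $Z$ be a tridiagonal $\m\times\m$ matrix with $\|Z\|\le C|\eps|$ and $|Z_{i,i+1}|\ge c|\eps|^{g_i}$. If $\bm x$ and $\bm y$ are unit vectors and $Z\bm x=0$, then
\[
|Z\bm y|\ge c'|\eps|^{2\rho-1}\sin\angle(\bm x,\bm y).
\]
\end{lemma}

\begin{proof}
Let $s_1\ge\dots\ge s_\m=0$ be the singular values of $Z$. Deleting the first column and the last row leaves a triangular matrix with determinant $\prod_iZ_{i,i+1}$. Every minor of order $\m-1$ is bounded by $s_1\cdots s_{\m-1}\le\|Z\|^{\m-2}s_{\m-1}$. Since $\sum_{i=1}^{\m-1}g_i-(\m-2)=2\rho-1$, we get $s_{\m-1}\ge c'|\eps|^{2\rho-1}$. Finally, $|Z\bm y|\ge s_{\m-1}\operatorname{dist}(\bm y,\C\bm x)$.
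\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(ii)]
Let $(\zeta,\bm c)$ and $(\zeta',\bm c')$ be the eigenpairs of $J$ that correspond to $k$ and $k'$, with unit vectors. Lemma~\ref{lem:sv}, applied to $Z=\zeta-J$, gives
\begin{equation}\label{eq:sepc}
|\zeta-\zeta'|\ge c|\eps|^{2\rho-1}\sin\angle(\bm c,\bm c').
\end{equation}
Choose the phases so that $|\bm c-\bm c'|\le\sqrt2\sin\angle(\bm c,\bm c')$. The $\Phi_i$ are nonzero and live on disjoint sets, so $\mathcal E(0,0)$ is injective. By \eqref{eq:E},
\[
\sin\angle(\tilde u,\tilde u_1)\le C\big(|\bm c-\bm c'|+|\zeta-\zeta'|\big)\le C'|\eps|^{1-2\rho}|\zeta-\zeta'| .
\]
Since $k-k'=\eps(\zeta-\zeta')$, this is \eqref{eq:sep}.

For a branch that coalesces with no other, the distance bound follows from \eqref{eq:sepc}, because different clusters are at distance at least $c|\eps|$. Suppose now that a branch is not analytic in $\eps$. Then it is analytic in $\eps^{1/Q}$ for a minimal $Q\ge2$. Replacing $\eps^{1/Q}$ by $e^{2\pi\ii/Q}\eps^{1/Q}$ gives a different branch. This multiplies the leading coefficient of the eigenvector by a scalar, so the two branches coalesce.
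\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(iii)]
The matrix $J$ is symmetric, and its eigenvalues are distinct by part (i). So eigenvectors of different branches satisfy $\bm c^\top\bm c'=0$, and coalescence forces $(\bm c^0)^\top\bm c^0=0$. If $\kappa$ is simple, its left and right eigenvectors have a nonzero product, that is, $(\bm c^0)^\top\bm c^0\ne0$.

Now let $\m\ge2$ and $g=\min\{g_0,g_\m\}>\rho$. It suffices to show that $\bm c^0$ is a multiple of a real vector. For a germ $F$, put $F^\#(\zeta,\eps)=\overline{F(\bar\zeta,\bar\eps)}$. For real $(\zeta,\eps)$, the first column of $B_0$ is the image of $(-\ii,1/\eps)^\top$ under a real matrix of determinant one. Such a matrix preserves $\im(y_1\bar y_2)$, so $\im\gamma_0^+=-|h_0|^2/\eps$. By analytic continuation,
\[
\gamma_0^+-(\gamma_0^+)^\#=-2\ii h_0h_0^\#/\eps=\OO(\eps^{2g_0-1}).
\]
The second row of $B_\m$ gives the same estimate for $\gamma_\m^-$, with $g_\m$ in place of $g_0$. All other quantities entering $\cA$ are real for real $(\zeta,\eps)$. Hence $\cA-\cA^\#=\OO(\eps^{2g-1})$.

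Let $\eps>0$ and $\cA(\zeta,\eps)\bm X=0$ with $|\bm X|=1$. Complex conjugation gives $\cA(\bar\zeta,\eps)\bar{\bm X}=\OO(\eps^{2g-1})$. Since $\cA$ is symmetric,
\[
\bm X^\top\big(\cA(\bar\zeta,\eps)-\cA(\zeta,\eps)\big)\bar{\bm X}=\OO(\eps^{2g-1}).
\]
The matrix $\partial_\zeta\cA(0,0)=\diag(\phi_{a_i}^{-2})$ is positive definite, so $\zeta-\bar\zeta=\OO(\eps^{2g-1})$. It follows that $\cA(\zeta,\eps)\bar{\bm X}=\OO(\eps^{2g-1})$. Lemma~\ref{lem:sv} with $Z=\cA(\zeta,\eps)$ now gives $\sin\angle(\bm X,\bar{\bm X})=\OO(\eps^{2(g-\rho)})\to0$. By \eqref{eq:Xc}, the line $\C\bm c^0$ is invariant under conjugation, as required.
\end{proof}

\subsection{Two active blocks}

\begin{corollary}\label{cor:two}
Let $\m=2$, and let
\[
\Theta=\lim_{\eps\to0}\frac{\hat k_1-\hat k_2}{2\tau_1\eps^{g_1+1}}\in\C\cup\{\infty\}.
\]
If $\Theta=\infty$, then $k-k'\sim\pm(\hat k_1-\hat k_2)$, and the limit modes are $\Phi_1$ and $\Phi_2$. Otherwise,
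\[
k-k'=\pm2\tau_1\big(\sqrt{1+\Theta^2}+o(1)\big)\eps^{g_1+1},
\]
and the limit modes are $\Phi_1+(-\Theta\pm\sqrt{1+\Theta^2})\Phi_2$. The branches coalesce exactly when $\Theta=\pm\ii$.
\end{corollary}

\begin{proof}
Subtract half the trace from $\cJ_\mu$ and use \eqref{eq:entries}. If $\Theta=\infty$, divide by $(\hat k_1-\hat k_2)/2$; the result tends to $\diag(1,-1)$. Otherwise, divide by $\tau_1\eps^{g_1+1}$; the result tends to $\left(\begin{smallmatrix}\Theta&1\\1&-\Theta\end{smallmatrix}\right)$. The eigenvalues converge, and so do the eigenlines, because the limiting eigenspaces are one-dimensional.
\end{proof}

In particular, if a reflection of the chain exchanges the two blocks, then $\Theta=0$. Both blocks then carry each mode, however far apart they are.

To compute $\Theta$, we compare two truncated chains that differ only in the barrier to the right of the active block $\iv{a,b}$. Their matrices satisfy $\tilde M_{21}=M_{21}+(\gamma^--\tilde\gamma^-)M_{11}$. Evaluate this at the zero of $M_{21}$ and use \eqref{eq:blockvalues}. The two resonances $\hat k$ and $\tilde k$ are then related by
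\begin{equation}\label{eq:onsite}
\hat k-\tilde k=\eps\big(\phi_b^2+\OO(\eps)\big)(\gamma^--\tilde\gamma^-)\big|_{k=\hat k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lift}(iv)]
In both chains $I=\{1,2N-1\}$, $\mu=0$, $g_1=2N-3$, $\tau_1=1$ and $d_1=d_2=-\ii$. The first chain is mirror symmetric, so Corollary~\ref{cor:two} applies with $\Theta=0$.

For the second chain, reflect the second truncated chain. It then differs from the first only in that the length $\frac52$ is at position $N+1$ instead of $N-1$. At $k=\hat k_1=\pi-\ii\eps^2+\OO(\eps^3)$, we have
\[
\cot\tfrac52k-\cot\tfrac12k=2\ii\eps^2+\OO(\eps^3).
\]
Iterate \eqref{eq:compare} along the barrier $\iv{2,2N-2}$. The difference of cotangents at position $j$ receives the weight $\eps^{2j-3}(1+\OO(\eps))$. Hence $\gamma^--\tilde\gamma^-=2\ii\eps^{2N-3}(1+\OO(\eps))$, and \eqref{eq:onsite} gives
\[
\hat k_1-\hat k_2=2\ii\eps^{2N-2}\big(1+\OO(\eps)\big).
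\]
So $\Theta=\ii$, and the branches coalesce. By \eqref{eq:entries},
\[
(k-k')^2=\big((\cJ_0)_{11}-(\cJ_0)_{22}\big)^2+4(\cJ_0)_{12}^2=\OO(\eps^{4N-3}).
\]
The left-hand side is a symmetric polynomial in the two zeros of $f(\cdot;\sigma)$ near $\pi$, so it is analytic in $\sigma=\eps^2$. It is therefore $\OO(\sigma^{2N-1})$.
\end{proof}

\begin{example*}
In \cite[Section 6.2]{I}, the chain
\[
\bm t=(0.3,\,1.3,\,2,\,3,\,1.7,\,2,\,2,\,2,\,1.7,\,3,\,2,\,2.3,\,0.3),\qquad k_0=\pi,\qquad r=1,
\]
is given as a case in which two branches agree through order $\delta$, and its eigenmodes are studied numerically. Here $\mu=1/\sqrt6$, the active blocks are $\iv{3,4}$ and $\iv{10,11}$, and $g_1=2$. We have $\phi_3=\phi_{11}=\frac12$, $\phi_4=\phi_{10}=1/\sqrt6$ and $p_{\iv{6,8}}(w)=8w^3-4w$. Put $S=\csc^2(0.3\pi)$. After a reflection, the two truncated chains differ only in the lengths $1.3$ and $2.3$. Formulas \eqref{eq:tau}, \eqref{eq:compare} and \eqref{eq:onsite} give
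\[
\tau_1=-\frac{\sqrt6}{16}S,\qquad\hat k_1-\hat k_2=\frac{\sqrt6}{24}S\eps^3+\OO(\eps^4),\qquad\Theta=-\frac13 .
\]
Thus $|k-k'|\sim\frac{\sqrt{15}}{12}S|\delta|^{3/2}$, and the limit modes are $\Phi_1+\frac{1\pm\sqrt{10}}3\Phi_2$.
\end{example*}

\appendix
\section{Proof of Lemma \ref{lem:normal}}\label{app}

A \emph{Weierstrass polynomial} of degree $i$ is a monic polynomial in $\zeta$, with coefficients analytic in $\eps$, that equals $\zeta^i$ at $\eps=0$. We use the preparation and division theorems \cite[Chapter 0]{GH} in the following form. A germ $F$ with $F(\zeta,0)=\zeta^i$ is a unit times a Weierstrass polynomial of degree $i$. If $P$ is such a polynomial, every germ can be written uniquely as $qP+R$, where $q$ is a germ and $R$ is a polynomial in $\zeta$ of degree less than $i$ with analytic coefficients.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Write $H_i=H_{i,i+1}$, with $H_0=H_\m=0$. The leading principal minors of $\zeta-H$ satisfy
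\begin{equation}\label{eq:F}
F_{-1}=0,\qquad F_0=1,\qquad F_i=(\zeta-z_i)F_{i-1}-H_{i-1}^2F_{i-2},
\end{equation}
and $F_i(\zeta,0)=\zeta^i$. By downward induction, we construct Weierstrass polynomials $P_i$ of degree $i$ and germs $U_i,W_i$ such that
\begin{equation}\label{eq:ind}
P_i=U_iF_i+W_iH_i^2F_{i-1},\qquad U_i(0,0)=1 .
\end{equation}
For $i=\m$ and $i=\m-1$, we apply the preparation theorem to $F_i$ and take $W_i=0$.

Suppose that $P_{i+1}$ and $P_i$ have been constructed, where $i\ge1$. Use \eqref{eq:F} to eliminate $F_{i+1}$, and then \eqref{eq:ind} to eliminate $F_i$. This gives
\[
P_{i+1}=QP_i-\eps^{2g_i}GF_{i-1},
\]
where
\[
Q=\frac{U_{i+1}(\zeta-z_{i+1})+W_{i+1}H_{i+1}^2}{U_i},\qquad G=\eps^{-2g_i}H_i^2\,(U_{i+1}+QW_i).
\]
Since $Q(0,0)=0$, we have $G(0,0)=\tau_i^2$. Divide $GF_{i-1}=qP_i+R$. At $\eps=0$ this reads $G(\zeta,0)\zeta^{i-1}=q\zeta^i+R$, so $R(\zeta,0)=\tau_i^2\zeta^{i-1}$. Hence $R=\varrho(\eps)^2P_{i-1}$, where $\varrho$ is analytic, $\varrho(0)=\tau_i$, and $P_{i-1}$ is a Weierstrass polynomial of degree $i-1$. Put $J_{i,i+1}=J_{i+1,i}=\eps^{g_i}\varrho$. Then
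\[
P_{i+1}=(Q-\eps^{2g_i}q)P_i-J_{i,i+1}^2P_{i-1}.
\]
By uniqueness, this is the polynomial division of $P_{i+1}$ by $P_i$. So $Q-\eps^{2g_i}q=\zeta-J_{i+1,i+1}(\eps)$ for an analytic function $J_{i+1,i+1}$. Setting $\zeta=z_{i+1}$ proves (a) for this entry. By \eqref{eq:ind} and \eqref{eq:F},
\[
\varrho^2P_{i-1}=GF_{i-1}-qP_i=\big[G-qU_i(\zeta-z_i)-qW_iH_i^2\big]F_{i-1}+qU_iH_{i-1}^2F_{i-2}.
\]
The bracket equals $\tau_i^2$ at the origin. This is \eqref{eq:ind} for $i-1$, and the induction is complete.

Define $J_{11}$ by $P_1=\zeta-J_{11}$. Evaluating \eqref{eq:ind} with $i=1$ at $\zeta=z_1$ finishes the proof of (a). By their recurrence, the $P_i$ are the leading principal minors of $\zeta-J$. So the identity $P_\m=U_\m F_\m$ is (b).

Finally, let $\eps\ne0$ and $F_\m=0$. The kernels of $\zeta-H$ and $\zeta-J$ are spanned, respectively, by the vectors with entries
\[
y_{i+1}=\frac{F_i}{H_1\cdots H_i},\qquad c_{i+1}=\frac{P_i}{J_{12}\cdots J_{i,i+1}},\qquad0\le i<\m .
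\]
With $y_0=0$, formula \eqref{eq:ind} gives
\[
c_{i+1}=\Big(\prod_{l=1}^i\frac{H_l}{J_{l,l+1}}\Big)\big(U_iy_{i+1}+W_iH_iy_i\big).
\]
This defines a lower bidiagonal matrix of germs $U$ with $U(0,0)=\mathrm{Id}$, and proves (c).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADH} H. Ammari, B. Davies, E. O. Hiltunen, Functional analytic methods for discrete approximations of subwavelength resonator systems, \emph{Pure Appl. Anal.} 6 (2024), 873--939.
\bibitem{NH} H. Ammari, E. O. Hiltunen, B. Li, P. Liu, J. Qiu, Y. Shao, A. Uhlmann, Non-Hermitian Fabry--P\'erot resonances, arXiv:2601.19855.
\bibitem{I} H. Ammari, B. Li, P. Liu, Y. Shao, Frequency-dependent capacitance matrix formulation for Fabry--P\'erot resonances. Part I: One-dimensional finite systems, arXiv:2604.01159.
\bibitem{II} H. Ammari, B. Li, P. Liu, Y. Shao, Frequency-dependent capacitance matrix formulation for Fabry--P\'erot resonances. Part II: One-dimensional periodic media, arXiv:2610.18341.
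\bibitem{III} H. Ammari, B. Li, P. Liu, Y. Shao, A. Uhlmann, Frequency-dependent capacitance matrix formulation for Fabry--P\'erot resonances in two- and three-dimensional systems, arXiv:2605.27572.
\bibitem{AT} Yu. Arlinskii, E. Tsekanovskii, Non-self-adjoint Jacobi matrices with a rank-one imaginary part, \emph{J. Funct. Anal.} 241 (2006), 383--438.
\bibitem{FCA} F. Feppon, Z. Cheng, H. Ammari, Subwavelength resonances in one-dimensional high-contrast acoustic media, \emph{SIAM J. Appl. Math.} 83 (2023), 625--665.
\bibitem{GH} P. Griffiths, J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.
\bibitem{HLLS} Y. Huang, B. Li, P. Liu, Y. Shao, Resonance analysis of one-dimensional acoustic media: a propagation matrix approach, arXiv:2512.01734.
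\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.
\bibitem{KS} W. Kirsch, B. Simon, Universal lower bounds on eigenvalue splittings for one dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 97 (1985), 453--460.
\bibitem{KZ} F. Klopp, M. Zworski, Generic simplicity of resonances, \emph{Helv. Phys. Acta} 68 (1995), 531--538.
\bibitem{LS} L. Li, M. Sini, High contrast transmission and Fabry--P\'erot-type resonances, arXiv:2510.19096.
\bibitem{Wall} H. S. Wall, Polynomials whose zeros have negative real parts, \emph{Amer. Math. Monthly} 52 (1945), 308--322.
\end{thebibliography}

\end{document}
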